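# Non-Crossing Paths in the Plane Admit No Constant-Factor Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** In *Non-Crossing Paths*, we are given $k$ pairs of points in the Euclidean plane and must join the pairs by pairwise disjoint curves of minimum total length. The problem was studied by Liebling et al. in 1995. The best published approximation ratio is $O(\sqrt k\log k)$, due to Chan, Hoffmann, Kiazyk, and Lubiw, and it has been open whether a constant ratio is possible.

We show that no constant ratio is achievable in polynomial time unless P = NP. The same holds for the shortest simple curve through a given sequence of points, for colored non-crossing Euclidean Steiner forests, and for colored non-crossing Euclidean tours. Our instances have no obstacles, and their coordinates are polynomially bounded integers.

The proof turns a graph on $N$ vertices into an instance whose optimum, up to a common scaling and absolute constants, lies between $N$ times the size of a minimum balanced cut and the cost of a minimum linear arrangement. Hardness then follows from a recent gap theorem of Bonnet.

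## 1 Introduction

We consider a geometric form of the disjoint paths problem, in which the host graph is replaced by the plane. Every instance is feasible, since finitely many disjoint simple arcs never disconnect the plane. The difficulty lies in the length, because each curve is an obstacle for all the others.

> **Non-Crossing Paths**
>
> *Input:* Distinct points $s_1,t_1,\dots,s_k,t_k\in\mathbb Q^2$, called terminals.
>
> *Task:* Find pairwise disjoint curves $P_1,\dots,P_k$ of minimum total length such that $P_j$ joins $s_j$ to $t_j$.

The minimum need not be attained, so the optimum is understood as an infimum. Some authors instead allow curves to touch, provided that an arbitrarily small perturbation separates them. This gives the same optimal value.

Liebling, Margot, Müller, Prodon, and Stauffer [10] gave heuristics for the problem. Using expanders, they also constructed instances in the unit square with optimum $\Omega(k^{3/2})$. Bastert and Fekete [1] gave an NP-hardness proof in a technical report. Chan, Hoffmann, Kiazyk, and Lubiw [5] studied minimum-length planar drawings at fixed vertex locations and obtained an $O(\sqrt k\log k)$-approximation when the graph is a matching or a path. The first case is Non-Crossing Paths, and the second is the following problem.

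> **Ordered Simple Path**
>
> *Input:* A sequence of distinct points in $\mathbb Q^2$.
>
> *Task:* Find a shortest simple curve that visits the points in the given order.

Bereg et al. [3] recorded the complexity of Ordered Simple Path as open. Their main subject is *Colored Non-Crossing Steiner Forest*, where $n$ terminals are colored with $k$ colors and the color classes must be connected by disjoint trees. They gave an approximation scheme for two colors, a $(5/3+\varepsilon)$-approximation for three, and the ratios $k+\varepsilon$ and $O(\sqrt n\log k)$ in general.

In *Colored Non-Crossing Tours*, the trees are replaced by closed curves. Dross, Fleszar, Węgrzycki, and Zych-Pawlewicz [6] gave an approximation scheme for two colors, and Bauer and Haunert [2] recently obtained the ratio $k+\varepsilon$ for $k$ colors.

For terminals on the boundaries of polygonal obstacles, Erickson and Nayyeri [7] gave an exact algorithm that is exponential in the number of obstacles. Polishchuk and Mitchell [14] proved hardness of approximation for paths of prescribed thickness. To our knowledge, no published result excludes a constant ratio for any of the four obstacle-free problems above.

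**Our results.** We prove that Non-Crossing Paths and Ordered Simple Path are NP-hard to approximate within any constant factor (Theorem 1). The same follows for the two colored problems (Corollary 1). Table 1 gives an overview.

| Problem | Published ratio | Lower bound |
|---|---|---|
| Non-Crossing Paths | $O(\sqrt n\log n)$ [5] | **no constant** |
| Ordered Simple Path | $O(\sqrt n\log n)$ [5] | **no constant** |
| Colored Non-Crossing Steiner Forest | $k+\varepsilon$ and $O(\sqrt n\log k)$ [3] | **no constant** |
| Colored Non-Crossing Tours | $k+\varepsilon$ [2] | **no constant** |

*Table 1: Bounds for $n$ terminals and $k$ colors, with $k$ part of the input. The bold entries are proved here and assume P ≠ NP.*

Our reduction replaces each vertex of a graph by a block of unit squares and each edge by many terminal pairs. The terminals of different edges are interleaved inside the squares. Given an order of the vertices, all curves can follow one ribbon that visits the blocks in this order. An edge then pays for every block between its ends, as in a linear arrangement (Proposition 3).

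Conversely, we overlay an arbitrary solution with a grid whose mesh depends on the length of that solution. A planar separator of the overlay leaves almost all squares essentially undivided. The interleaving then allows us to extract a small balanced cut of the graph (Proposition 4).

Routing many curves along one guiding curve goes back to Liebling et al. [10] and is used in [3, 5]. Applying a planar separator to a drawing with few crossings is Leighton's method [8]. Crossing-number arguments were used for drawings at fixed locations in [10] and by Pach and Wenger [13].

Propositions 3 and 4 are unconditional. The NP-hard problem we reduce from comes from a preprint of Bonnet [4], which builds on OpenAI's hardness result for Uniform Sparsest Cut [12].

## 2 Preliminaries

We write $[x]=\{1,\dots,x\}$. Graphs are undirected and loopless, and may have parallel edges. All curves are polygonal. For Non-Crossing Paths this is no restriction: disjoint rectifiable curves have positive distance from one another, so they can be replaced by sufficiently fine inscribed polygons. After deleting loops, we may also assume that they are simple.

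Let $G=(V,E)$ be a graph with $N\ge2$ vertices. For $S\subseteq V$, let $\partial S$ be the set of edges with exactly one end in $S$. Define

$$\operatorname{mla}(G)=\min_{\pi}\sum_{uv\in E}|\pi(u)-\pi(v)|,
\qquad
\beta(G)=\min_{N/10\le |S|\le 9N/10}|\partial S|,$$

where $\pi$ ranges over the bijections $V\to[N]$.

The *cutwidth* of $G$ is the least $\kappa$ for which some vertex order has at most $\kappa$ edges leaving each prefix. An edge $uv$ leaves exactly $|\pi(u)-\pi(v)|$ prefixes. Hence cutwidth at most $\kappa$ implies $\operatorname{mla}(G)\le\kappa N$.

We use two known results.

**Proposition 1** (Lipton and Tarjan [11]). *Let $X$ be a planar graph with nonnegative vertex weights. Then $V(X)$ has a partition $(A_1,A_2,Z)$ such that no edge joins $A_1$ to $A_2$, each of $A_1,A_2$ carries at most two thirds of the total weight, and $|Z|\le\sqrt{8|V(X)|}$.*

**Proposition 2** (Bonnet [4, Proposition 6 and Section 6]). *Fix $r>1$. Given a cubic graph $G$ on $N$ vertices and a positive integer $\kappa$, it is NP-hard to distinguish the following cases.*

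- *Yes: the cutwidth of $G$ is at most $\kappa$.*
- *No: $|\partial S|\ge r\kappa\,\frac{|S|}{N}\bigl(1-\frac{|S|}{N}\bigr)$ for every $S\subseteq V(G)$.*

In the notation of [4], this is obtained with $\kappa=Cs$ and $h\ge rC/\delta$. In the yes case $\operatorname{mla}(G)\le\kappa N$. In the no case $G$ is connected and $\beta(G)\ge0.09\,r\kappa$.

## 3 The Reduction

In this section, we construct an instance from a graph and bound its optimum from both sides. Let $G$ be a connected graph with vertex set $[N]$ and $m$ edges, where $N\ge1400$. All constants hidden in $O(\cdot)$ and $\Omega(\cdot)$ are absolute.

**The auxiliary graph.** Put $d=\lceil m/N\rceil$. The graph $H$ has the $n=N^3$ vertices $(v,i)$ with $v\in[N]$ and $i\in[N^2]$. Its edges are

- one edge between $(u,1)$ and $(v,1)$ for each edge $uv$ of $G$, and
- $d$ parallel edges between $(v,i)$ and $(v,i+1)$ for all $v$ and all $i<N^2$.

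The vertices with first coordinate $v$ form the *block* of $v$.

Since $H$ is connected, it has a closed walk that traverses every edge exactly twice. Let $M=2|E(H)|$ be its length, and set

$$q=n^2,\qquad R=q^2,\qquad k=RM.$$

Repeating the closed walk $R$ times gives a walk $a_0,a_1,\dots,a_k$. *Step* $j$ goes from $a_{j-1}$ to $a_j$. For $y\in[R]$, *round* $y$ consists of the steps $(y-1)M+1,\dots,yM$.

**Sites and patches.** Each vertex of $H$ is represented by an axis-parallel unit square, its *site*. Write $i=\rho N+\sigma+1$ with $0\le\rho,\sigma<N$. The site of $(v,i)$ has lower left corner

$$z(v,i)=(10Nv+5\sigma,\;5\rho).$$

Thus each block is an $N\times N$ array of sites, numbered row by row, and the blocks stand side by side. We identify vertices of $H$ with their sites.

Each site is divided into $q\times q$ open squares, called *patches*, one for each round. If $y-1=\alpha q+\gamma$ with $0\le\alpha,\gamma<q$, then patch $y$ of site $a$ is

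$$z(a)+\Bigl(\frac{\gamma}{q},\frac{\gamma+1}{q}\Bigr)\times\Bigl(\frac{\alpha}{q},\frac{\alpha+1}{q}\Bigr).$$

**Terminals.** Consider a step $j=(y-1)M+h$ with $h\in[M]$, and let $\alpha,\gamma$ be as above. Define

$$p_j=\frac1q\Bigl(\gamma+\frac{h}{M+1},\;\alpha+\frac13+\frac{j}{3k}\Bigr),
\qquad s_j=z(a_{j-1})+p_j,\qquad t_j=z(a_j)+p_j.$$

The instance consists of the pairs $(s_j,t_j)$ for $j\in[k]$. Put $\eta=1/(q(M+1))$. Since $a_{j-1}\ne a_j$, the terminals $s_j$ and $t_j$ lie in different sites. The definitions give two further properties.

- **(T1)** The second coordinate of $p_j$ is strictly increasing in $j$.
- **(T2)** The terminals of round $y$ lie in the patches numbered $y$, at distance at least $\eta$ from their boundaries. A patch contains at most $M$ terminals, and their first coordinates differ pairwise by at least $\eta$.

In particular, the terminals are distinct. The construction takes polynomial time. All coordinates are multiples of $1/(3kq(M+1))$ and are $O(N^2)$, so scaling turns them into polynomially bounded integers.

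We begin with the upper bound. We prove it for a single curve through all terminals, so that it also applies to Ordered Simple Path.

**Proposition 3.** *There is a simple curve of length $O(RN^2\operatorname{mla}(G))$ that visits $s_1,t_1,s_2,t_2,\dots,s_k,t_k$ in this order.*

*Proof.* Let $\pi$ attain $\operatorname{mla}(G)$. The *box* of a site is the $3\times1$ rectangle obtained by adding a unit square to its left and another to its right. The boxes are pairwise disjoint. We first construct a simple curve, the *spine*, that visits the blocks in the order $\pi$ and crosses every box once, from left to right along its horizontal midline.

Let $I_v=[10Nv-2,\,10Nv+5N-1]$. These intervals are pairwise disjoint. In block $v$, the spine traverses row $\rho$ from left to right along $I_v\times\{5\rho+\frac12\}$. If $\rho<N-1$, it then rises to height $5\rho+3$, returns to the left end of $I_v$, and rises to the next row. This part of the spine has length $O(N^2)$ and visits $(v,1),\dots,(v,N^2)$ in order.

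To connect the blocks, define a function $f_b$ for each $b\in[N-1]$. On $I_v$, let

$$f_b=\begin{cases}5N+b&\text{if }\pi(v)\le b,\\ b-N&\text{if }\pi(v)>b,\end{cases}$$

and interpolate linearly between consecutive intervals. Then $f_1<f_2<\dots<f_{N-1}$ everywhere. The graph of $f_b$ passes above the first $b$ blocks of the order and below the others. Its length is $O(N^2)$.

From the end of the $b$th block, the spine rises vertically to the graph of $f_b$. It follows this graph until it is directly below the start of the $(b+1)$st block, and then rises to that start. Neither vertical segment meets the graph of another $f_{b'}$. Hence the spine is simple. The distance along it between $(u,1)$ and $(v,1)$ is $O(N^2|\pi(u)-\pi(v)|)$.

Next, replace the spine by $k$ disjoint parallel copies, called *tracks*, drawn sufficiently close to it. Number them from right to left with respect to the direction of travel. Every box is crossed from left to right, so in every box the tracks appear in the order $1,\dots,k$ from bottom to top.

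Inside each box, redraw track $j$ so that it crosses the site horizontally, at the relative height given by $p_j$, and is straight in each of the two side squares. By (T1), the tracks remain disjoint. Lengths grow by at most a constant factor.

Track $j$ now contains $s_j$ and $t_j$. Let $P_j$ be the part between them. For $j<k$, join $t_j$ to $s_{j+1}$ by a straight segment. This segment lies in the site $a_j$, and its interior lies strictly between tracks $j$ and $j+1$. Its interior therefore meets no track and no other joining segment. The curves $P_j$ and the joining segments form a simple curve that visits the terminals in the required order.

Each round traverses every edge of $H$ twice. The edges inherited from $G$ contribute length $O(N^2\operatorname{mla}(G))$ per round. The edges inside one block contribute $O(dN^2)$, and the joining segments contribute $O(M)$. Since $G$ is connected,

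$$dN\le m+N\le3m\le3\operatorname{mla}(G).$$

Thus both $dN^3$ and $M$ are $O(N^2\operatorname{mla}(G))$. Summing over the $R$ rounds proves the claim. ∎

We now turn to the lower bound, which makes no assumption on the shape of the curves.

**Proposition 4.** *Pairwise disjoint curves $P_1,\dots,P_k$, where $P_j$ joins $s_j$ to $t_j$, have total length $\Omega(RN^3\beta(G))$.*

*Proof.* Let $L$ be the total length. We build a planar graph from the curves, separate it, and read off a cut of $H$ from each round. We then show that one of these cuts is both small and balanced.

*The overlay.* Each curve joins two different sites and so has length at least one. Hence $L\ge RM=qn^2M$. Put $C=25\cdot10^8$ and note that $n=N^3\ge C$. Define

$$B=q\Bigl\lceil\frac{CL}{qn^2}\Bigr\rceil.$$

Then $B$ is a multiple of $q$, and

$$\frac{CL}{n^2}\le B\le\frac{2CL}{n^2},
\qquad B\ge CqM\ge\frac4\eta. \tag{1}$$

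Choose $\theta$ uniformly from $(0,1)$. Consider all horizontal and vertical lines whose constant coordinate lies in $(\theta+\mathbb Z)/B$. A segment of length $\lambda$ has at most $\sqrt2B\lambda$ intersections with these lines in expectation. We can therefore fix $\theta$ so that the curves have at most $2BL$ intersections with the lines, and no terminal or bend lies on a line.

A *bar* is the nonempty intersection of one of these lines with a site. Each site has $B$ horizontal and $B$ vertical bars, which meet in $B^2$ *grid points*. Each row of patches is crossed by exactly $B/q$ horizontal bars.

Let $X$ be the graph whose vertices are the grid points and the intersection points of the curves with the bars. Two vertices are adjacent if they are consecutive on a bar or on a curve. The curves are simple and pairwise disjoint, so $X$ is planar. By (1) and $n\ge C$,

$$|V(X)|\le nB^2+2BL\le\frac{3B^2n^2}{C}.$$

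Apply Proposition 1 with weight one on the grid points and weight zero elsewhere. We obtain a partition $(A_1,A_2,Z)$ with

$$|Z|\le\frac{5Bn}{\sqrt C}=\frac{Bn}{10^4}. \tag{2}$$

*Most sites have a side.* Call a site *intact* if it contains fewer than $B/100$ vertices of $Z$. By (2), at least $0.99n$ sites are intact. Call a bar *clean* if it contains no vertex of $Z$.

In an intact site, more than $0.99B$ bars of each direction are clean. Every horizontal bar of the site meets every vertical one, so the clean bars form a connected subgraph of $X-Z$. This subgraph lies in a single part $A_i$, and we call $i$ the *side* of the site.

An intact site of side $i$ has at least $0.99B^2$ grid points in $A_i$. Since $A_i$ contains at most $\frac23nB^2$ grid points, there are fewer than $0.68n$ such sites. Consequently,

$$\text{each side has at least }0.31n\text{ intact sites.} \tag{3}$$

*A cut for each round.* For each round $y$ we define a coloring $\chi_y\colon V(H)\to\{1,2\}$. Consider patch $y$ of a site $a$. A *crossbar* of this patch is its nonempty intersection with a horizontal bar. There are $B/q$ crossbars, and the vertices on each form a path in $X$. We distinguish three cases.

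1. If $a$ is intact and some crossbar is part of a clean bar, select such a crossbar.
2. Otherwise, if some crossbar avoids $Z$, select such a crossbar.
3. Otherwise, select nothing.

In the first two cases, let $\chi_y(a)$ be the index of the part that contains the vertices of the selected crossbar. In the third case, put $\chi_y(a)=1$. In the first case, $\chi_y(a)$ equals the side of $a$.

*The cuts are small on average.* Each terminal lies inside a grid square of side $1/B\le\eta/4$. By (T2), this square is contained in the patch of the terminal. The *anchor* of the terminal is the first point at which its curve, followed from the terminal, meets the boundary of the square. The anchor is a vertex of $X$. Call a terminal in patch $y$ of site $a$ *bad* if its anchor is not in $A_{\chi_y(a)}$.

We claim that a patch contains no more bad terminals than vertices of $Z$. In the third case, the patch contains at least $B/q\ge M$ vertices of $Z$ and at most $M$ terminals, so the claim holds.

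Suppose instead that a crossbar was selected. The *tether* of a terminal consists of the boundary of its grid square, together with the part inside the patch of the vertical bar through the left side of that square. The tether forms a connected subgraph of $X$, contains the anchor, and meets the selected crossbar. Hence the tether of a bad terminal contains a vertex of $Z$. The first coordinate of every point of a tether is within $\eta/4$ of that of its terminal. By (T2), the tethers in one patch are therefore pairwise disjoint, which proves the claim.

The patches are pairwise disjoint, so there are at most $|Z|$ bad terminals in total.

Now let $j$ be a step of round $y$ with $\chi_y(a_{j-1})\ne\chi_y(a_j)$. If neither $s_j$ nor $t_j$ is bad, then $P_j$ contains a path of $X$ from $A_1$ to $A_2$, and hence a vertex of $Z$. As the curves are disjoint, at most $|Z|$ of them contain a vertex of $Z$. Over all rounds, there are thus at most $2|Z|$ such steps.

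Let $x_y$ be the number of edges of $H$ whose ends have different colors under $\chi_y$. Each round traverses every edge twice, so

$$\frac1R\sum_{y\in[R]}x_y\le\frac{|Z|}{R}. \tag{4}$$

*One cut is small and balanced.* In an intact site $a$, a row of patches without a clean horizontal bar accounts for $B/q$ bars that are not clean. There are therefore fewer than $q/100$ such rows. It follows that $\chi_y(a)$ equals the side of $a$ for at least 99% of the rounds.

Let $w_y$ be the number of intact sites whose color under $\chi_y$ differs from their side. The average of $w_y$ is at most $0.01n$. By (4) and Markov's inequality, some round $y$ satisfies both

$$x_y\le\frac{3|Z|}{R}\qquad\text{and}\qquad w_y\le0.03n.$$

Fix this round. By (3), each color appears on at least $0.28n$ sites.

*A cut of $G$.* Suppose that at least $N/10$ blocks contain both colors. Each of them contains at least $d$ cut edges, so

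$$x_y\ge dN/10\ge m/10\ge\beta(G)/10.$$

Otherwise, each color fills at least $0.18N$ entire blocks. The set $S=\{v:\chi_y(v,1)=1\}$ then satisfies $N/10\le|S|\le9N/10$. Every edge of $\partial S$ gives a distinct cut edge of $H$, so $x_y\ge\beta(G)$.

In both cases, (1) and (2) yield

$$\beta(G)\le10x_y\le\frac{30|Z|}{R}=O\Bigl(\frac{Bn}{R}\Bigr)=O\Bigl(\frac{L}{Rn}\Bigr).$$

Since $n=N^3$, this is the claimed bound. ∎

## 4 Approximation

We now combine the two bounds.

**Theorem 1.** *For every constant $c\ge1$, it is NP-hard to approximate Non-Crossing Paths within factor $c$. The same holds for Ordered Simple Path. Both statements hold for terminals with polynomially bounded integer coordinates.*

*Proof.* For a graph $G$ as in Section 3, let $\mathrm{OPT}_1$ be the optimum of the constructed instance of Non-Crossing Paths. Let $\mathrm{OPT}_2$ be the optimum of Ordered Simple Path on the sequence $s_1,t_1,\dots,s_k,t_k$. A simple curve through this sequence contains disjoint arcs from $s_j$ to $t_j$ for all $j$. By Propositions 3 and 4, there are absolute constants $c_1,c_2>0$ with

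$$c_1RN^3\beta(G)\;\le\;\mathrm{OPT}_1\;\le\;\mathrm{OPT}_2\;\le\;c_2RN^2\operatorname{mla}(G). \tag{5}$$

Choose $r>1$ with $0.09\,c_1r>2c\,c_2$, and let $(G,\kappa)$ be an instance of the problem in Proposition 2. If $N<1400$, we decide it by exhaustive search. If $G$ is disconnected, it is a yes-instance. Otherwise we apply the construction.

In the yes case, both optima are at most $c_2RN^3\kappa$. In the no case, both are at least

$$0.09\,c_1rRN^3\kappa>2c\cdot c_2RN^3\kappa.$$

The length of a polygonal solution can be estimated within a factor of two in polynomial time. A $c$-approximation for either problem therefore distinguishes the two cases. Scaling the coordinates to integers does not affect the ratio. ∎

The two colored problems inherit this bound.

**Corollary 1.** *Colored Non-Crossing Steiner Forest and Colored Non-Crossing Tours are NP-hard to approximate within any constant factor, even if every color appears on exactly two terminals.*

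*Proof.* Give $s_j$ and $t_j$ the color $j$. A tree or closed curve through both points contains an arc between them. Conversely, an arc is a tree. It can also be completed to a simple closed curve by a second arc running arbitrarily close to it, and these closed curves can be kept pairwise disjoint. Hence the two optima lie between $\mathrm{OPT}_1$ and $2\,\mathrm{OPT}_1$, and the arbitrarily large gap in the proof of Theorem 1 carries over. ∎

Under the Small Set Expansion Hypothesis, the same conclusions follow without Proposition 2. Wu, Austrin, Pitassi, and Liu [15, Theorem 4.1], building on Raghavendra, Steurer, and Tulsiani [9], show under this hypothesis that cutwidth $O(\varepsilon m)$ is hard to distinguish from $\beta(G)=\Omega(\sqrt\varepsilon\,m)$, for arbitrarily small fixed $\varepsilon>0$. Joining the components of $G$ in a chain adds at most $2N$ to $\operatorname{mla}(G)$ and does not decrease $\beta(G)$. Then (5) gives a gap of $\Omega(1/\sqrt\varepsilon)$.

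## 5 Conclusion

We showed that joining point pairs in the plane by disjoint curves of minimum total length has no constant-factor approximation unless P = NP. One construction gives the same bound for simple curves through ordered points and for colored non-crossing forests and tours.

We have not determined the order of growth of the best possible ratio. Inequality (5) loses only an absolute constant, so any superconstant hardness for distinguishing small linear arrangements from large balanced cuts would transfer to all four problems. Gaps of that kind are at most polylogarithmic, since Minimum Linear Arrangement has a polylogarithmic approximation (see [4] for references). A stronger lower bound would therefore need a different source of hardness.

**Open Problem 1.** Does Non-Crossing Paths admit a polynomial-time approximation with a ratio polylogarithmic in $k$?
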